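\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Irreducibility of Spaces of Pencils with Uniform Special Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study degree $d$ covers of a curve that have the same ramification over finitely many fixed points as a multiple of a cyclic cover, and $k$ further simple branch points. We prove that for $k\geq 6$ the covers with monodromy group $S_d$ form an irreducible variety, in every degree, and we classify the components for all other monodromy groups. This extends the Gabai--Kazez theorem to orbifolds of cyclic type. The case of three special fibers on the projective line is included, where the general published bound is $k\geq 3d-3$. As an application, all pencils with given such data and full monodromy are smoothings of a single limit linear series of rank one. The proof lifts the monodromy to the affine symmetric group and moves the simple branch points so as to decrease a Coxeter length.
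\end{abstract}

\maketitle

\section{Introduction}

A base point free pencil on a curve is a map to the projective line. If the ramification over some points is prescribed and the remaining branch points are simple, these maps form a Hurwitz space, which need not be irreducible. The purpose of this paper is to show, for a class of ramification data, that six simple branch points force irreducibility no matter how large the degree is. We work over $\mathbb{C}$.

{\bf Context and Motivation:} The study of a family of linear series by degeneration has two halves. One must decide which limit linear series are smoothable. In rank one this is done by Harris and Mumford \cite{HM82}, Eisenbud and Harris \cite{EH86} and, on arbitrary saturated metrized complexes, Luo and Manjunath \cite{LM}. One must also know which limit linear series lie in the closure of a given component. Irreducibility theorems such as those of \cite{EH89,LO08} depend on this second half, which is our subject.

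Simply branched covers of $\PP^1$ form an irreducible family by the theorem of Clebsch and L\"uroth \cite{Cl73}. Wajnryb \cite{Wa96} allows two arbitrary special fibers. With three or more special fibers the problem changes, because the special fibers alone can then carry a large number of rigid covers. Kulikov \cite{Ku} proves irreducibility for monodromy group $S_d$ and arbitrary special fibers when there are at least $3d-3$ simple branch points. Over a base of positive genus, the monodromy computations of Graber, Harris and Starr \cite{GHS} and of Kanev \cite{Kan} need about $2d$ simple branch points. In contrast, Gabai and Kazez \cite{GK87} show by topological methods that without special fibers no such bound is needed. Bujokas \cite{Bu} gives an algebraic proof of this over an elliptic curve.

\subsection{The Irreducibility Theorem}

An \emph{orbifold} $\cB$ consists of a smooth projective curve $B$, distinct \emph{special points} $b_1,\dots,b_n\in B$ and integers $m_1,\dots,m_n\geq2$. We assume throughout that $g(B)\geq 1$ or $n\geq 3$. We say that $\cB$ is of \emph{cyclic type} if there are integers $a_i$ with
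\begin{equation}\label{E:cyclic}
\gcd(a_i,m_i)=1\quad\text{for all }i,\qquad \sum_{i=1}^n \frac{a_i}{m_i}=0 .
\end{equation}
Equivalently, some cyclic cover of $B$ has branching order $m_i$ at each $b_i$ and no other branching; see Harvey \cite{Ha66}. The condition is empty for $n=0$. Examples on $\PP^1$ are $(m,m,m)$ and $(2,m,2m)$ for odd $m\geq3$, $(p,q,pq)$ for coprime $p,q\geq 2$, and $(m,m,m,m)$ for all $m\geq2$.

Let $\cH_{d,k}(\cB)$ be the space of connected covers $f:X\to B$ of degree $d$ such that every point over $b_i$ has ramification index $m_i$, and such that there are exactly $k$ other branch points, all simple. The special points are fixed and the simple ones move. Let $\cH^0_{d,k}(\cB)$ be the part where the monodromy group is $S_d$.

\begin{theorem}{\rm ({\bf Irreducibility})}\label{T:main}
Let $\cB$ be of cyclic type, let $d\geq 2$ be divisible by every $m_i$, and let $k$ be even. If $k\geq 6$, or if $k\geq 4$ and $g(B)\geq1$, then $\cH^0_{d,k}(\cB)$ is nonempty and irreducible.
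\end{theorem}

The divisibility and parity conditions are necessary for the space to be nonempty. For $n=0$ this is the Gabai--Kazez theorem in the range $k\geq 4$, which we reprove and do not assume. We know of no earlier bound independent of $d$ for ramification data of type $(m,m,m)$ with $m$ fixed.

The proof lifts the monodromy from $S_d$ to the affine symmetric group. Condition \eqref{E:cyclic} allows a lift in which the monodromy at each special point preserves an alcove, while each simple branch point acts as a reflection. We move the simple branch points so as to decrease the total Coxeter length of the edges of a triangulation of $B$. They can never run into a special point, so they end by colliding in pairs to form nodes. When the length is minimal, the remaining monodromy preserves a bounded polytope and has a fixed point. This forces the normalization of the nodal curve to factor through a cyclic cover.

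Some of the ingredients have precedents. Following double curves out of branch points is the method of Gabai \cite{Ga85}, and our moves are affine versions of moves on Kamada's charts \cite{Kam}. Hass \cite{Hs87} uses the circle direction of a Seifert manifold to find simple loops in kernels. A simple loop theorem for Fuchsian groups under the same condition \eqref{E:cyclic} is proved in \cite[Theorem 5.3]{SL}; it corresponds to the existence of a first node. Conjugating a pair of equal transpositions is a standard device \cite{FV91,Ku}. What we add is the fixed point argument (Proposition~\ref{P:fixed}) and the classification that follows from it.

Theorem~\ref{T:main} is not a solution of the irreducibility problem for all ramification data. It does not cover non-uniform special fibers, orbifolds such as $(2,3,7)$, or $k\leq 4$ over $\PP^1$. It also says nothing about smoothing in higher rank. Remark~\ref{R:limits} explains where the method stops.

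\subsection{Applications}

We give three applications.

{\bf Application 1: All Components.} For $k\geq6$, the only deformation invariant of a cover in $\cH_{d,k}(\cB)$ is its largest intermediate cover branched only at the special points (Theorem~\ref{T:components}).

{\bf Application 2: Limit Linear Series.} For $B=\PP^1$, all of $\cH^0_{d,k}(\cB)$ consists of smoothings of one explicit limit $g^1_d$ of Harris--Mumford type. The corresponding locus in $M_g$ is irreducible (Corollary~\ref{C:limit}).

{\bf Application 3: Belyi Curves.} All Belyi curves with a given uniform passport of cyclic type lie, after three pairs of points are identified, in the closure of one irreducible six-dimensional family (Corollary~\ref{C:belyi}).

\subsection{Outline of the Rest of the Paper}
Section~\ref{S:notions} introduces paired covers and their elementary moves. Section~\ref{S:lifts} constructs affine lifts. In Section~\ref{S:descent} we minimize the length and obtain the fixed point. Theorem~\ref{T:main} is proved in Section~\ref{S:proof}, and Section~\ref{S:applications} contains the applications.

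\section{Some Notions and Terminology}\label{S:notions}

Put $B^\circ=B\setminus\{b_1,\dots,b_n\}$ and $X^\circ=f^{-1}(B^\circ)$. By the Riemann existence theorem, $\cH_{d,k}(\cB)$ is a finite covering space of the space of $k$-element subsets of $B^\circ$. It is therefore a smooth variety, and its irreducible components are its path components. To \emph{deform} a cover means to move its simple branch points inside $B^\circ$, keeping them distinct. Every deformation is induced by an isotopy of $B$ that fixes the special points.

\subsection{Paired Covers}

\begin{definition}{\rm{\bf (Paired Cover)}}
A cover is \emph{paired} if its simple branch points lie in $h=k/2$ disjoint discs in $B^\circ$, two in each, and the monodromy along the boundary of every disc is trivial. The two points in a disc then interchange the same two sheets. This transposition is the \emph{label} of the pair. Replacing the cover by the trivial one over each disc gives the \emph{core}, a possibly disconnected cover of $B$ branched only at the special points.
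\end{definition}

Moving a disc along a path leaves the core unchanged and transports the label along the path. We may thus gather all the discs in a small disc $\Delta$ around a base point. Let $F$ be the set of sheets of the core over $\Delta$. Up to deformation, the paired cover is determined by the action of $\pi_1(B^\circ)$ on $F$ together with the labels $t_1,\dots,t_h$, which are transpositions of $F$. Its monodromy group is generated by the monodromy of the core and the labels.

\begin{lemma}\label{L:conj}
Let $G_j$ be the group generated by the monodromy of the core and the labels $t_l$ with $l\neq j$. By a deformation, one can replace $t_j$ by any $G_j$-conjugate without changing the core or the other labels.
\end{lemma}
\begin{proof}
The cover obtained by forgetting the $j$-th pair has monodromy group $G_j$. Move the $j$-th disc around a loop that avoids the other branch points of that cover.
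\end{proof}

We call the $j$-th pair \emph{free} if $G_j=S_d$. Its label can then be replaced by any transposition. In particular, if the monodromy group is $S_d$ and two labels are equal, then either of the two pairs is free. We will often use that a set of transpositions generates $S_d$ if and only if it forms a connected graph on the sheets.

\subsection{Intermediate Covers}

Let $f\in\cH_{d,k}(\cB)$ with $k>0$. Let $N$ be the normal subgroup of the monodromy group generated by the local monodromies at the simple branch points. The orbits of $N$ define a factorization
\[
X\longrightarrow T(f)\longrightarrow B .
\]
Here $T(f)$ is the largest intermediate cover that is unbranched over $B^\circ$. Its isomorphism class over $B$ does not change under deformation.

\begin{lemma}\label{L:upstairs}
\begin{enumerate}
\item The cover $X\to T(f)$ has degree $e\geq 2$ and monodromy group $S_e$. It has exactly $k$ branch points over $B^\circ$, all simple.
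\item Let $T\to B$ be a cover unbranched over $B^\circ$, and consider a deformation of covers of $T$ obtained by moving simple branch points. Suppose that at both ends these points have distinct images in $B$, lying outside a given finite union of small disjoint discs around the special points and possibly other points. Then the deformation can be chosen so that this holds at all times. It then induces a deformation of the composite covers of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $N$ is generated by transpositions, so it contains the full symmetric group of each of its orbits. Each local transposition lies in exactly one orbit. This proves (1). For (2), push the paths out of the preimages of the discs. The condition that two points have the same image has real codimension two, so a small perturbation avoids it.
\end{proof}

\section{Affine Lifts of a Cover}\label{S:lifts}

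\subsection{Walls and Alcoves}

Let $E$ be a set with a free action of $\Z$, written $e\mapsto e+1$, and with $d\geq2$ orbits. Put $F=E/\Z$ and
\[
V(E)=\{\,y:E\to\R \mid y(e+1)=y(e)+1 \text{ for all } e\,\}/\text{constants}.
\]
This is a Euclidean affine space of dimension $d-1$. Let $e,e'\in E$ have distinct images $x,x'\in F$. The hyperplane $y(e)=y(e')$ is a \emph{wall} of \emph{type} $\{x,x'\}$. The corresponding \emph{reflection} interchanges $e+j$ and $e'+j$ for all $j\in\Z$ and fixes the rest of $E$. The walls form the affine Coxeter arrangement of type $\tilde A_{d-1}$, and the components of their complement are the \emph{alcoves}. Every automorphism of the $\Z$-set $E$ acts on $V(E)$ by an isometry that permutes the walls.

Write $\ell(C,C')$ for the number of walls that separate two alcoves. We use two standard facts; see \cite[Chapters 4 and 5]{Hu90}.
\begin{enumerate}
\item[(W1)] If the wall of a reflection $s$ separates $C$ from $C'$, then $\ell(C,sC')<\ell(C,C')$.
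\item[(W2)] The group generated by one or two reflections acts freely on the chambers cut out by the walls of its own reflections. For two generators $s_1,s_2$, these reflections are the elements $(s_1s_2)^js_1$ with $j\in\Z$.
\end{enumerate}

The \emph{degree} of an automorphism $\phi$ of $E$ is
\[
\deg\phi=\sum_{x\in F}\bigl(y(\phi e_x)-y(e_x)\bigr),
\]
where $e_x\in E$ lies over $x$ and $y$ satisfies $y(e+1)=y(e)+1$. It does not depend on these choices. It is a homomorphism to $\Z$ that vanishes on reflections.

\subsection{Lifts}

From now on $\cB$ is of cyclic type, and integers $a_i$ as in \eqref{E:cyclic} are fixed.

\begin{definition}{\rm{\bf (Lift)}}
A \emph{lift} of $f\in\cH_{d,k}(\cB)$ is a local system $E$ of free $\Z$-sets on the complement of the branch points, together with an identification of $E_b/\Z$ with $f^{-1}(b)$ as local systems, such that:
\begin{enumerate}
\item the local monodromy at each simple branch point is a reflection;
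\item the local monodromy $\phi_i$ at $b_i$ satisfies $\phi_i^{m_i}(e)=e+a_i$ for all $e$.
\end{enumerate}
The degree of the monodromy is a homomorphism $\eta:\pi_1(B^\circ)\to\Z$, called the \emph{degree} of the lift.
\end{definition}

A lift is carried along by any deformation of $f$, and its degree does not change. We call a homomorphism $\eta:\pi_1(B^\circ)\to\Z$ \emph{admissible} if it takes the value $a_id/m_i$ on a small positive loop around $b_i$ for every $i$. By \eqref{E:cyclic}, admissible homomorphisms exist. Their values on the $2g(B)$ standard handle generators are arbitrary.

\begin{lemma}\label{L:exists}
Let $f\in\cH^0_{d,k}(\cB)$ with $k>0$. Every admissible $\eta$ is the degree of a lift of $f$.
\end{lemma}
\begin{proof}
There are $d/m_i$ points over $b_i$, and $\sum_i a_id/m_i=0$. Hence some class $\xi\in H^1(X^\circ,\Z)$ takes the value $a_i$ on a small loop around each point over $b_i$. Let $E_b$ be the fiber over $b$ of the composite of $f$ with the $\Z$-cover of $X^\circ$ defined by $\xi$. This $\Z$-cover is trivial near the simple ramification points, so $E$ is a lift. Its degree takes a loop $c$ to $\xi(f^{-1}(c))$, and is admissible.

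We may add to $\xi$ the Poincar\'e dual of any $z\in H_1(X,\Z)$. This adds to the degree the Poincar\'e dual of $f_*z$. Two admissible homomorphisms differ by an element of $H^1(B,\Z)$, so it is enough to show that $f_*:H_1(X,\Z)\to H_1(B,\Z)$ is onto. If it were not, $f$ would factor through a nontrivial unramified cover of $B$. This is impossible, since $S_d$ is primitive and $f$ is ramified.
\end{proof}

The next lemma is the point where the hypotheses on the special fibers are used.

\begin{lemma}\label{L:alcove}
The local monodromy $\phi_i$ of a lift at a special point preserves an alcove.
\end{lemma}
\begin{proof}
Choose $y$ with $y(e+1)=y(e)+1$ and $y(\phi_ie)=y(e)+a_i/m_i$ for all $e$. This is possible because every cycle of $\phi_i$ on $F$ has length $m_i$ and $\phi_i^{m_i}(e)=e+a_i$. We may choose one value of $y$ freely over each cycle. The class of $y$ in $V(E)$ is fixed by $\phi_i$.

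Since $\gcd(a_i,m_i)=1$, the values of $y$ over distinct points of one cycle are distinct modulo $\Z$. For general choices, so are the values over points of different cycles. Thus $y$ lies on no wall, and $\phi_i$ preserves the alcove that contains it.
\end{proof}

\section{Descent to a Paired Cover}\label{S:descent}

Fix a triangulation of $B$ in which each special point lies in the interior of its own \emph{special} triangle. We require the special triangles to be pairwise disjoint, and that there be at least $k$ other triangles, called \emph{ordinary}. In this section the simple branch points lie in the interiors of ordinary triangles.

\subsection{The Length of a Marking}

\begin{definition}{\rm{\bf (Marking and Length)}}
A \emph{marking} of a lift $E$ is a choice of an alcove $C_v\subset V(E_v)$ at every vertex $v$, such that the alcoves are parallel along each edge of each special triangle. The \emph{length} of an edge $vw$ is $\ell(C_v,P^{-1}C_w)$, where $P:V(E_v)\to V(E_w)$ is parallel transport along the edge. The \emph{length} of the marking is the sum of the lengths of all edges.
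\end{definition}

Markings exist by Lemma~\ref{L:alcove}. Every edge of a special triangle has length zero, so an edge of positive length lies between two ordinary triangles.

\begin{lemma}\label{L:push}
Let $p$ be a simple branch point in a triangle with an edge $vw$. Join $v$ to $p$ by a simple path in the triangle that avoids the other branch points, and let $s$ be the monodromy of the corresponding loop around $p$. Suppose that the wall of $s$ separates $C_v$ from $P^{-1}C_w$. Then moving $p$ along the path and across $vw$, near $v$, strictly decreases the length. The point $p$ lands in an ordinary triangle.
\end{lemma}
\begin{proof}
The motion is induced by an isotopy that is the identity near the vertices and the other edges. It replaces the transport $P$ along $vw$ by $Ps$. The length of this edge becomes $\ell(C_v,sP^{-1}C_w)$, which is smaller by (W1). The edge had positive length, so both adjacent triangles are ordinary.
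\end{proof}

\begin{definition}{\rm{\bf (Configuration)}}
A \emph{configuration} is a cover with a lift, a marking, and a collection of disjoint discs, possibly empty. Each disc lies inside an ordinary triangle and contains exactly two simple branch points, and $E$ has trivial monodromy along its boundary. Simple branch points outside the discs are \emph{active}.
\end{definition}

A configuration without active points is in particular a paired cover.

\begin{lemma}{\rm ({\bf Descent})}\label{L:descent}
Suppose that each triangle contains at most one active point, except that one triangle may contain two. Then the configuration can be deformed, adding new discs, to one without active points and of no greater length.
\end{lemma}
\begin{proof}
Let $\Phi$ be the triangle with two active points if there is one, and otherwise any triangle with an active point. We fill in the discs trivially, and all paths below avoid them. The monodromy group $G$ of $E$ over $\Phi$ is then generated by one reflection $s_1$ or by two reflections $s_1,s_2$. The monodromy $\phi$ along $\partial\Phi$ is $s_1$ or $s_1s_2$, respectively.

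If $\phi=1$, there are two active points and $s_1=s_2$. Enclose them in a new disc. This decreases the number of active points and leaves the length unchanged.

Suppose that $\phi\neq 1$. Transport the alcoves at the successive vertices of $\partial\Phi$ back along $\partial \Phi$ to the first vertex. We obtain alcoves $C_0,C_1,C_2,C_3$ with $C_3=\phi^{\pm1}C_0$. By (W2), the wall of some reflection $s\in G$ separates $C_0$ from $C_3$. It therefore separates $C_j$ from $C_{j+1}$ for some $j$. Let $vw$ be the corresponding edge, and move the base point to $v$.

The reflection $s$ is the monodromy around an active point along a simple path from $v$. This is clear if there is one active point. If there are two, applying powers of the half twist that exchanges them to a standard path produces all the elements $(s_1s_2)^js_1$, and (W2) applies. By Lemma~\ref{L:push} we can move this point into a neighboring ordinary triangle and strictly decrease the length. Afterwards $\Phi$ has at most one active point and the neighbor has at most two, so the hypothesis still holds.

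The length and the number of active points are nonnegative integers. Each step decreases one of them and increases neither, so the process ends.
\end{proof}

\subsection{The Fixed Point}

\begin{proposition}\label{P:fixed}
Let $f\in\cH^0_{d,k}(\cB)$ with $k>0$, and let $\eta$ be admissible. Then $f$ can be deformed to a paired cover whose core carries a function $c:F\to\R/\Z$ with
\begin{equation}\label{E:color}
c(\gamma x)=c(x)+\eta(\gamma)/d\qquad\text{for all }\gamma\in\pi_1(B^\circ),\ x\in F .
\end{equation}
\end{proposition}
\begin{proof}
Consider all configurations without active points whose cover is a deformation of $f$ and whose lift has degree $\eta$. To see that one exists, move the simple branch points into distinct ordinary triangles and apply Lemmas~\ref{L:exists} and~\ref{L:descent}. Choose one of minimal length. Filling in the discs extends $E$ to a local system $E_0$ on $B^\circ$ lying over the core.

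For $b\in B^\circ$, let $\Lambda_b$ be the set of all pairs of points in the fiber of the core over $b$ that arise from a label by parallel transport in $B^\circ$. The group generated by the corresponding transpositions contains the labels and is normalized by the monodromy of the core. It is therefore normal in the monodromy group $S_d$. Since it contains a transposition, it is all of $S_d$. Hence \emph{the graph $\Lambda_b$ is connected}. A \emph{$\Lambda$-wall} is a wall whose type belongs to $\Lambda_b$.

We claim that for no edge $vw$ does a $\Lambda$-wall separate $C_v$ from $P^{-1}C_w$. Suppose that the wall of a reflection $s$, of type $\{x,x'\}\in\Lambda_v$, does so. Move one of the discs into a triangle adjacent to $vw$ in such a way that its label becomes $\{x,x'\}$. This changes neither $E_0$ nor the length. Now change the lift inside this disc by giving both of its branch points the local monodromy $s$. Since $s^2=1$ and $s$ lies over the label, the result is a lift of the same cover. It has the same $E_0$, and hence the same degree and length.

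Remove the disc from the collection, so that its two points become active. Move one of them across $vw$ by Lemma~\ref{L:push}, and then apply Lemma~\ref{L:descent}. We obtain a configuration without active points and of strictly smaller length. This contradiction proves the claim.

Let $Q_v$ be the component of the complement of the $\Lambda$-walls in $V(E_v)$ that contains $C_v$. By the claim, the regions $Q_v$ are parallel along all edges. Edge loops generate $\pi_1(B^\circ)$, so the monodromy of $E_0$ preserves $Q_v$. For each pair in $\Lambda_v$, with representatives $e,e'\in E_v$, the difference $y(e)-y(e')$ is confined to an interval of length one on $Q_v$. Since $\Lambda_v$ is connected, $Q_v$ is a bounded open convex set. The monodromy of $E_0$ therefore fixes its centroid.

Represent the centroid by a function $y$. For each $\gamma$, the difference $y(\gamma e)-y(e)$ does not depend on $e$. By the definition of the degree, it equals $\eta(\gamma)/d$. Take for $c$ the reduction of $y$ modulo $\Z$, transported to the base point.
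\end{proof}

\section{Proof of the Irreducibility Theorem}\label{S:proof}

Write $k=2h$. We will deform every $f\in\cH^0_{d,k}(\cB)$ to a paired cover that does not depend on $f$.

\subsection{Cyclic Cores}

\begin{lemma}\label{L:cyclic}
Consider a paired cover with monodromy group $S_d$ and $h\geq2$. Suppose that $F=\Z/d$ and that the monodromy group of the core is the group of all translations. Then the cover can be deformed, without changing the core, so that every label is $(0\ 1)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:conj}, we can translate each label into the form $t_j=(0\ u_j)$ with $0<u_j<d$. If $u_j>u_l$, conjugating $t_j$ by $t_l$ gives $(u_l\ u_j)$, which is a translate of $(0\ \,u_j-u_l)$. By the Euclidean algorithm, we can make all the $u_j$ equal. The second pair is then free, and we change its label to $(0\ 1)$. This label and the translations generate $S_d$. So all the other pairs are free, and we change their labels to $(0\ 1)$ as well.
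\end{proof}

\subsection{Base of Positive Genus}\label{S:positive}

Let $g(B)\geq 1$ and $h\geq 2$. Fix an admissible $\eta$ that takes the value $1$ on a handle generator, and apply Proposition~\ref{P:fixed}. By \eqref{E:color}, the image of $c$ is invariant under translation by $1/d$. Since $F$ has $d$ elements, $c$ is a bijection onto a coset of $\frac1d\Z/\Z$. We may therefore identify $F$ with $\Z/d$ so that $\gamma$ acts as translation by $\eta(\gamma)$.

The core is thus the cyclic cover defined by $\eta$ modulo $d$, which does not depend on $f$. By Lemma~\ref{L:cyclic}, we can make all the labels $(0\ 1)$. We call the result the \emph{normal form}. This proves irreducibility.

Conversely, these data define a cover with monodromy group $S_d$. Its local monodromy at $b_i$ is translation by $a_id/m_i$, all of whose cycles have length $m_i$. So the space is nonempty.

\subsection{Base of Genus Zero}\label{S:zero}

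Let $B=\PP^1$, $n\geq3$ and $h\geq3$. Put $m=\operatorname{lcm}(m_1,\dots,m_n)$. There is exactly one admissible $\eta$, and $\eta/d$ modulo $\Z$ has image $\frac1m\Z/\Z$. It defines a cyclic cover $S\to\PP^1$ of degree $m$, with branching order $m_i$ at $b_i$. A nontrivial cyclic group acting on a rational curve has only two branch points, so $g(S)\geq1$.

Apply Proposition~\ref{P:fixed}. We are free to add a constant to $c$ on each orbit of the core. So we may regard $c$ as a \emph{coloring} $F\to\Z/m$, on whose values the core acts through the group of all translations. Each color class has $d/m$ elements. If $d=m$, the core is $S$, and irreducibility and nonemptiness follow from Lemma~\ref{L:cyclic} as before. Assume from now on that $d/m\geq2$.

\smallskip
\noindent{\bf Step 1: All labels but one can be made monochromatic.}
The labels connect the orbits of the core. Choose a spanning tree among them, and shift $c$ on each orbit so that each label of the tree joins two sheets of the same color. Let $G$ be the group generated by the monodromy of the core and the labels of the tree. It is transitive on $F$ and acts on the colors by translations. The labels of the tree will not be changed in this step.

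Order the two sheets of each label, and define the \emph{twist} of $(x\ x')$ to be $c(x')-c(x)$, represented in $\{0,\dots,m-1\}$. Suppose that two labels $t_j=(x\ x')$ and $t_l=(z\ z')$ have twists $u_j\geq u_l>0$. After conjugating $t_j$ by an element of $G$, which preserves its twist, we may assume that $x=z$.
\begin{itemize}
\item If $x'\neq z'$, conjugate $t_j$ by $t_l$. The new label $(z'\ x')$ has twist $u_j-u_l$.
\item If $x'=z'$, then $t_j=t_l$ and the $j$-th pair is free. Replace its label by a monochromatic transposition.
\end{itemize}
In both cases the sum of the twists decreases. So we can arrange that $t_1,\dots,t_{h-1}$ are monochromatic. The last label $t_h$ is then not monochromatic, since otherwise the color classes would be a nontrivial block system for $S_d$. In particular, the tree does not use $t_h$.

\smallskip
Let $f':Y\to\PP^1$ be obtained by forgetting the last pair. The curve $Y$ is connected, and the coloring factors $f'$ through $S$. Both $Y$ and $S$ have ramification index $m_i$ at every point over $b_i$. Hence $Y\to S$ is branched only at $2(h-1)\geq4$ simple points. With $T=T(f')$ we get
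\[
Y\longrightarrow T\longrightarrow S\longrightarrow \PP^1 ,
\]
where $T\to S$ is unramified. In particular $g(T)\geq1$.

\smallskip
\noindent{\bf Step 2: We can arrange that $T=S$.}
By Lemma~\ref{L:upstairs}(1), the cover $Y\to T$ has full symmetric monodromy. By Subsection~\ref{S:positive}, applied to $T$ without special points, it can be deformed to a normal form. We place the pairs of this normal form in one sheet of $T$ over $\Delta$, away from the preimage of the last disc. By Lemma~\ref{L:upstairs}(2), the deformation can be carried out over $\PP^1$ while avoiding the last disc. It therefore gives a deformation of $f$, in which the last label is carried along.

We now have $t_1=\dots=t_{h-1}$. Since $h\geq3$, the second pair is free. If $T\neq S$, replace $t_2$ by a transposition of two sheets that have the same color and lie over different points of $T$. The new cover $f'$ is still connected and still factors through $S$, because the core and $t_1$ are unchanged and $t_2$ is monochromatic. The normal subgroup generated by its labels contains the old one, as well as a transposition that joins two orbits of the old one. So the degree of $T(f')$ over $S$ has strictly decreased. After finitely many repetitions, $T=S$.

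\smallskip
\noindent{\bf Step 3: The normal form.}
Now $Y\to S$ has monodromy group $S_{d/m}$. As in Step 2, deform it to a normal form over $S$ chosen once and for all. The core is then a fixed cover $C\to S\to\PP^1$, and $t_1=\dots=t_{h-1}=t$ for a fixed transposition $t$. Only $t_h$ may still depend on $f$.

Fix a transposition $\theta$ that joins a sheet of color $0$ to a sheet of color $1$. The conjugates of $t$ under the core connect each color class, and those of $\theta$ join consecutive color classes. So the core, $t$ and $\theta$ generate $S_d$. The second pair is free, and we change its label to $\theta$. The last pair is then free, and we change its label to $\theta$. The second pair is now free again, and we change its label back to $t$.

We have reached the paired cover with core $C$ and labels $(t,\dots,t,\theta)$, which does not depend on $f$. These data do define a point of $\cH^0_{d,k}(\cB)$, so the space is nonempty. This completes the proof of Theorem~\ref{T:main}. \qed

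\section{Applications}\label{S:applications}

\subsection{All Components of the Hurwitz Space}

Call a connected cover $T\to B$ \emph{$d$-admissible} if it is unbranched over $B^\circ$, its degree $\delta$ is a proper divisor of $d$, and the following holds at every point $q$ over every $b_i$: the ramification index $e_q$ divides $m_i$, and $m_i/e_q$ divides $d/\delta$.

\begin{theorem}\label{T:components}
Let $\cB$ be of cyclic type and let $k\geq6$ be even. Then $f\mapsto T(f)$ is a bijection from the set of irreducible components of $\cH_{d,k}(\cB)$ to the set of isomorphism classes of $d$-admissible covers of $B$.
\end{theorem}
\begin{proof}
For $f\in\cH_{d,k}(\cB)$, the cover $T(f)$ is $d$-admissible. Conversely, let $T$ be $d$-admissible of degree $\delta$. Give each point $q$ over $b_i$ the order $m_i/e_q$, discarding the points of order one. This defines an orbifold $\mathcal T$.

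The orbifold Euler characteristic of $\cB$ is at most zero. This is clear if $g(B)\geq 1$, and otherwise it follows from $g(S)\geq1$. The Euler characteristic of $\mathcal T$ is $\delta$ times that of $\cB$. So $T$ has positive genus or at least three special points.

Assign the integer $a_i$ to each $q$ over $b_i$. It is coprime to $m_i/e_q$, and
\[
\sum_i\sum_{q\mapsto b_i}\frac{a_i}{m_i/e_q}=\delta\sum_i\frac{a_i}{m_i}=0 .
\]
The discarded points contribute integers to this sum. If any special point remains, we absorb them by changing one of the assigned integers by a multiple of the corresponding order. Hence $\mathcal T$ is of cyclic type.

By Theorem~\ref{T:main}, the space $\cH^0_{d/\delta,k}(\mathcal T)$ is nonempty and connected. By Lemma~\ref{L:upstairs}, the covers $f$ with $T(f)\cong T$ are the composites with $T\to B$ of those members whose simple branch points have distinct images in $B^\circ$. By the same lemma, any two of these composites are deformations of each other.
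\end{proof}

\subsection{Limit Linear Series of Harris--Mumford Type}

Let the two branch points of a pair come together. Over the disc, the two sheets of the label have the form $w^2=z^2-\varepsilon$, with $\varepsilon\to0$. So a paired cover degenerates to the nodal curve obtained from its core by identifying the two points of each label.

Take $B=\PP^1$ and the normal form of Subsection~\ref{S:zero}, and write $f_0:C\to\PP^1$ for its core (so $C=S$ if $d=m$). The curve $C$ is connected. The function $f_0$ has the same value at the two points of each label and is unramified there. In the language of \cite[Section 7.3]{LM}, these data define a smoothable limit $g^1_d$ on a Harris--Mumford saturated metrized complex of type I, with eye $C$ and $k/2$ loops.

\begin{corollary}\label{C:limit}
Let $B=\PP^1$, and let $\cB$, $d$ and $k\geq6$ be as in Theorem~\ref{T:main}. Define $g$ by $2g-2=d\bigl(-2+\sum_i(1-1/m_i)\bigr)+k$.
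\begin{enumerate}
\item Every pencil in $\cH^0_{d,k}(\cB)$ degenerates, with its special branch points fixed, to the nodal pencil just described.
\item The locus in $M_g$ of curves that carry such a pencil is irreducible. This also holds if the special points are allowed to vary.
\end{enumerate}
\end{corollary}
\begin{proof}
Every such pencil can be deformed to the normal form, which proves (1). The locus in (2) is the image of an irreducible variety. When the special points vary, the parameter space is smooth and is a fiber bundle over a connected configuration space with connected fiber $\cH^0_{d,k}(\cB)$.
\end{proof}

\subsection{Belyi Curves}

\begin{corollary}\label{C:belyi}
Let $\cB$ be $\PP^1$ with three special points, of cyclic type. Let $f_0:C\to\PP^1$ be any connected cover of degree $d$ that is branched only at these points, with all ramification indices over $b_i$ equal to $m_i$. Then one can identify three pairs of points of $C$ so that the resulting nodal pencil is a limit of pencils in the irreducible six-dimensional variety $\cH^0_{d,6}(\cB)$.
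\end{corollary}
\begin{proof}
Let $\sigma_1,\sigma_2$ be the local monodromies at $b_1,b_2$. They generate the monodromy group of $f_0$. Fix a sheet $x$. The conjugates of $(x\ \,\sigma_1x)$ and $(x\ \,\sigma_2x)$ under this group form a connected graph. So the paired cover with core $f_0$, these two labels and any third label lies in $\cH^0_{d,6}(\cB)$. This space is irreducible by Theorem~\ref{T:main}, and it does not depend on $f_0$.
\end{proof}

\begin{remark}\label{R:limits}
The automorphisms of $E$ that preserve an alcove act on $F$ as rotations of a cyclic order, so all their cycles have the same length. The degrees of the local monodromies of a lift must also add up to zero. Thus uniform fibers and condition \eqref{E:cyclic} are exactly what is needed for the special triangles to have boundary of length zero. For other ramification data, the descent can move a simple branch point into a special fiber and stop there. We do not know whether a bound independent of $d$ holds for all ramification data.
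\end{remark}

\end{document}
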